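\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HR}{\BB H_{\BB R}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\tl}{t^l_{n\,\underline{m}}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Split Quaternionic Analysis and the Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine introduced an integral operator $\Pl'_R$ on harmonic
functions of a split quaternionic variable. It sends the discrete series of
$SL(2,\BB R)$ to zero, and it acts on the continuous series as an inversion
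times $\coth(\pi\lambda)$ or $\tanh(\pi\lambda)$. They derived this from the
Schr\"odinger model for the minimal representation of $O(3,3)$.
We prove their theorem, including convergence of the integrals, by calculus
alone. A change of variables turns $\Pl'_R$ into the Hilbert transform along
a line through the origin, and $\coth$ and $\tanh$ then appear through their
partial fraction expansions.
\end{abstract}

\section{Introduction}

In the papers \cite{FL,FL2} Frenkel and Libine develop quaternionic analysis
by means of representations of the conformal group. For the split quaternions
$\HR$ the unit sphere is the group $SU(1,1) \simeq SL(2,\BB R)$, and harmonic
functions have a discrete and a continuous series component. Theorem 94 of
\cite{FL2} shows that a Poisson-type operator $\Pl_R$ separates these
components, and that its coefficients are given by the reciprocal of the
Plancherel density. That proof passes through the Minkowski space.

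In search of a simpler argument, they studied in \cite{FL3} the operator
$\Pl'_R = \frac12\, \partial \Pl_R / \partial (R^2)$. The main theorem of
\cite{FL3} (Theorem \ref{main} below) determines its action. The proof
identifies the continuous series with the minimal representation of $O(3,3)$,
using \cite{KobO,St}. It then expresses the Fourier transform of the kernel
through Bessel functions, and compares it, by Mellin transforms, with the
Kobayashi-Mano formula \cite{KobM} for the unitary inversion operator.
We know of no other published proofs.

In this paper we prove Theorem \ref{main} directly from the integral that
defines the matrix coefficients. The cone over which $\Pl'_R$ integrates is
ruled by lines on which the norm in the kernel is constant. A discrete series
function is rational on each line, with one pole, so its integral is zero.
For the continuous series, one substitution (Proposition \ref{log-prop})
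reduces the integral over the lines to a logarithmic potential.
Its derivative is a Hilbert transform:
$$
(\Pl'_R \phi)(W) = \frac{i}{\pi N(W)} \, \mathrm{p.v.} \int_{\BB R}
\frac{\phi(rW)}{R^2/N(W) - r} \,dr.
$$
It remains to compute one Fourier transform in one variable.
We use no representation theory and no Bessel or gamma functions,
and we take only definitions from \cite{FL2,FL3}.

Several ingredients are classical. Writing solutions of the ultrahyperbolic
equation as line integrals goes back to John \cite{J}. Our coordinates on the
cone are those used by Harish-Chandra \cite{HC1} for hyperbolic orbital
integrals, and our lines are horocycles, as in the integral geometry of
Gelfand and Graev (see \cite{GGV}). That the discrete series has zero
integrals over them is Harish-Chandra's cusp form property \cite{HC2},
which we reprove in the case at hand. In this language Theorem \ref{main} is
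closely tied to the Plancherel theorem for $SL(2,\BB R)$, which we do not
use. Our contribution is the direct evaluation in Sections \ref{line-section}
and \ref{proof-section}.

In Section \ref{Pl-section} we add a short argument that recovers $\Pl_R$
itself, written as an integral over the cone.

\section{Statement of the Main Result}

We write split quaternions as
$$
X = \begin{pmatrix} z & \bar w \\ w & \bar z \end{pmatrix}, \qquad
z,w \in \BB C, \qquad N(X) = |z|^2-|w|^2, \qquad \|X\|^2 = |z|^2+|w|^2.
$$
Let $\HR^+ = \{N>0\}$, let $C=\{N=0\}$, and let $dS$ be the Euclidean surface
measure on $C$. We identify $X$ with the $\BB R$-linear map
$Xu = zu + w\bar u$ of $\BB C = \BB R^2$, whose determinant is $N(X)$.
From now on, products of elements of $\HR$ are compositions of these maps.

Let $m$, $n$ lie both in $\BB Z$ or both in $\BB Z+\frac12$.
The matrix coefficients of $SU(1,1)$, extended to $\HR^+$, are
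(equation (13) in \cite{FL2}, cf. \cite{V})
\begin{align}
\tl(X) &= \frac1{2\pi i} \oint_{|s|=1}
(sz+w)^{l-m} (s\bar w+\bar z)^{l+m} s^{n-l} \,\frac{ds}s  \label{t-contour} \\
&= \frac1{\pi} \int_0^{\pi} |Xe^{i\psi}|^{2l}
\biggl( \frac{Xe^{i\psi}}{|Xe^{i\psi}|} \biggr)^{-2m} e^{2in\psi} \,d\psi.
\label{t-angle}
\end{align}
The second form comes from $s=e^{2i\psi}$ and specifies the branch for
complex $l$. It shows that $\tl(rX) = r^{2l}\, \tl(X)$ for $r>0$ and
$\tl(-X) = (-1)^{2m}\, \tl(X)$.

The {\em discrete series component} is spanned by the functions $\tl$ and
$N^{-2l-1} \cdot \tl$ with
$$
l=-1,-\tfrac32,-2,\dots, \qquad m,n \in \BB Z+l, \qquad
m,n \ge -l \quad \text{or} \quad m,n \le l.
$$
The {\em continuous series} corresponds to $l=-\frac12+i\lambda$,
$\lambda \in \BB R$. These $\tl$ decay too slowly to be integrated one at a
time, so, as in \cite{FL2,FL3}, statements about them refer to
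{\em wave packets}
\begin{equation}  \label{packet}
\phi(X) = \int_{\BB R} h(\lambda) \, \tl(X) \,d\lambda,
\qquad l=-\tfrac12+i\lambda.
\end{equation}
Set
$$
\gamma(\lambda) = \begin{cases}
\coth(\pi\lambda) & \text{if $m,n \in \BB Z$;} \\
\tanh(\pi\lambda) & \text{if $m,n \in \BB Z+\frac12$.}
\end{cases}
$$
We allow every Schwartz function $h$ for which $h\gamma$ has no pole.
That is, we require $h(0)=0$ when $m,n \in \BB Z$.

For $R>0$ and $W \in \HR^+$ the operator of \cite{FL3} is
\begin{equation}  \label{operator}
(\Pl'_R \phi)(W) = \lim_{\epsilon \to 0^+} \frac1{2\pi^2} \int_{X \in C}
\kappa_{\epsilon} \bigl( N(W-X)-R^2 \bigr) \, \phi(W-X) \,\frac{dS}{\|X\|},
\end{equation}
where $\kappa_{\epsilon}(t) = (t+i\epsilon)^{-2} - (t-i\epsilon)^{-2}$
and $\phi$ is taken to be zero outside $\HR^+$.\footnote{Any other extension
of $\phi$ that keeps the integral absolutely convergent gives the same limit,
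since $|\kappa_{\epsilon}(t)| \le \mathrm{const} \cdot \epsilon\,
|\kappa_1(t)|$ for $t \le -R^2$.}

\begin{thm}[Theorem 2 in \cite{FL3}]  \label{main}
Let $R>0$ and $W \in \HR^+$. If $\phi$ belongs to the discrete series
component, then $(\Pl'_R\phi)(W)=0$. If $\phi$ is the wave packet
(\ref{packet}), then
$$
(\Pl'_R \phi)(W) = \int_{\BB R} h(\lambda) \cdot
R^{4l} \cdot N(W)^{-2l-1} \cdot \tl(W) \cdot \gamma(\lambda) \,d\lambda.
$$
In both cases the integral in (\ref{operator}) converges absolutely for every
$\epsilon>0$.
\end{thm}

Throughout the proof $W$ and $R$ are fixed and $a_0 = R^2/N(W)$. The letter $A$
stands for positive constants that may depend on $W$, $R$ and $\phi$ only.

\section{Lines on the Cone and the Discrete Series}

Let $k_{\theta}$ be multiplication by $e^{i\theta}$, and let $B_{a,x}$ be the
map $u_1+iu_2 \mapsto au_1+xu_2+iu_2$. Set
$$
Z = Z(a,x,\theta) = W k_{\theta} B_{a,x} k_{\theta}^{-1}, \qquad
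M(a) = \frac1{\pi} \int_0^{\pi} \!\! \int_{\BB R} \phi(Z) \,dx\,d\theta
\quad (a>0).
$$
Note that $N(Z) = a\,N(W)$.

\begin{lem}  \label{cone-lem}
Suppose that
\begin{equation}  \label{integrable}
\int_0^{\infty} \!\! \int_0^{\pi} \!\! \int_{\BB R}
|\phi(Z)| \,dx\,d\theta \,\frac{da}{(1+a)^2} < \infty
\end{equation}
and that $M$ is continuously differentiable. Then the integral in
(\ref{operator}) converges absolutely and
$$
(\Pl'_R\phi)(W) = -\frac{i}{2N(W)} \, M'(a_0).
$$
\end{lem}

\pf
On $C$ we have $|z|=|w|$, and $dS/\|X\|$ is the area element in $z$ times
$d(\arg w)$. The element $Y = 1 - k_{\theta} B_{a,x} k_{\theta}^{-1}$
has coordinates
$$
z = \tfrac12 (1-a+ix), \qquad w = \tfrac12 (1-a-ix) e^{2i\theta}.
$$
So $(a,x) \ne (1,0)$ and $0 \le \theta < \pi$ parametrize
$C \setminus \{0\}$, and $dS/\|Y\| = \frac12 \,da\,dx\,d\theta$.
This measure is $2\delta(N)\,dV$, where $dV$ is Lebesgue measure on $\HR$.
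The substitution $X=WY$ multiplies $dV$ by $N(W)^2$ and $N$ by $N(W)$. Hence
$$
W-X = Z, \qquad \frac{dS}{\|X\|} = \frac{N(W)}2 \,da\,dx\,d\theta.
$$
Now $\kappa_{\epsilon} = 2\pi i\, p'_{\epsilon}$, where
$p_{\epsilon}(t) = \frac1{\pi} \frac{\epsilon}{t^2+\epsilon^2}$ is the Poisson
kernel. By (\ref{integrable}), the expression under the limit in
(\ref{operator}) converges absolutely and equals
$$
\frac{i}{2N(W)} \int_0^{\infty} p'_{\epsilon/N(W)}(a-a_0) \, M(a) \,da.
$$
Split $M$ by a smooth cutoff equal to $1$ near $a_0$. After integration by
parts, the piece near $a_0$ contributes $-M'(a_0)$ to the limit of the
integral. On the support of the other piece the kernel is
$O\bigl(\epsilon (1+a)^{-3}\bigr)$, so that piece contributes $0$.
\qed

\begin{prop}  \label{discrete-prop}
If $\phi$ belongs to the discrete series component, then (\ref{integrable})
holds and $\int_{\BB R} \phi(Z)\,dx = 0$ for all $a>0$ and all $\theta$.
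\end{prop}

\pf
Complex conjugation takes $\tl$ to $t^l_{-n\,\underline{-m}}$, so we may assume
$m,n \ge -l$. The integrand of (\ref{t-contour}) is then rational, and its only
finite pole is $s=-w/z$. Taking the residue, we see that $\tl$ is a polynomial
in $\bar z$, $w$, $\bar w$ and $1/z$, homogeneous of degree $2l \le -2$.
On $\HR^+$ we have $|w|<|z|$, so $|\tl(X)| \le A\|X\|^{2l}$. Therefore
$$
|\tl(Z)| \le A(1+a+|x|)^{2l}, \qquad
\int_{\BB R} |\tl(Z)| \,dx \le A(1+a)^{2l+1}.
$$
Since $N(Z)=aN(W)$, this proves (\ref{integrable}) for $\tl$ and for
$N^{-2l-1} \cdot \tl$.

For fixed $a$ and $\theta$, the norm $N(Z)$ is constant and the entries of $Z$
are affine functions of $x$. Thus $\phi(Z)$ is a rational function of $x$ which
is $O(x^{-2})$ at infinity. Its only possible pole is the zero of the entry
$z$, which is not real. Closing the contour in the other half-plane gives $0$.
\qed

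Hence $M=0$, and Lemma \ref{cone-lem} gives the first assertion of
Theorem \ref{main}. The same conclusion holds for infinite sums of discrete
series functions, provided they satisfy (\ref{integrable}) and converge in
$L^1$ on each of the lines.

\section{Line Integrals of Wave Packets}  \label{line-section}

Let $\phi$ be the wave packet (\ref{packet}), and let
$H(\tau) = \int h(\lambda) e^{2i\lambda\tau} \,d\lambda$, a Schwartz function.
By (\ref{t-angle}),
$$
\phi(X) = \frac1{\pi} \int_0^{\pi} P(Xe^{i\psi}, e^{i\psi}) \,d\psi, \qquad
P(v,u) = \frac{H(\log|v/u|)}{|v|\,|u|}
\Bigl( \frac{v}{|v|} \Bigr)^{-2m} \Bigl( \frac{u}{|u|} \Bigr)^{2n}.
$$
We have $P(\rho v,\rho u) = \rho^{-2} P(v,u)$ for all real $\rho \ne 0$.
Define a function on the punctured plane by
$$
Q_{\theta}(r,y) = P \bigl( Wk_{\theta}(r+iy), \, k_{\theta}(1+iy) \bigr).
$$
It has three properties:
\begin{align}
\int_{\BB R} Q_{\theta}(a+xy,y) \,dy &= \pi \phi(Z),  \label{Q1} \\
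\int_0^{\pi} Q_{\theta}(r,0) \,d\theta &= \pi \phi(rW),  \label{Q2} \\
\int_{\BB R} Q_{\theta}(r,0) \,dr &= 0.  \label{Q3}
\end{align}
For (\ref{Q1}), substitute $\psi = \theta + \arctan y$ in the integral for
$\phi(Z)$, whose integrand has period $\pi$, and use the homogeneity of $P$.
Equation (\ref{Q2}) is the integral for $\phi(rW)$.
As for (\ref{Q3}), the integrand is odd in $r$ when $m \in \BB Z+\frac12$.
When $m \in \BB Z$, the integral is a multiple of
$\int H(\tau)\,d\tau = \pi h(0) = 0$.

The only estimate we need is the following. For $\alpha,\beta>0$ let
$$
\omega(\alpha,\beta) =
\frac1{\alpha\beta \, \bigl( 3+|\log(\alpha/\beta)| \bigr)^3}.
$$

\begin{lem}  \label{estimate-lem}
For all $\theta$ we have $|Q_{\theta}(r,0)| \le A\,\omega(|r|,1)$ and
$$
\iint_{\BB R^2} \bigl| Q_{\theta}(r,y) - Q_{\theta}(r,0) \one_{|y|<1} \bigr|
\,\frac{dr\,dy}{|y|} \le A.
$$
\end{lem}

\pf
Since $H$ and $H'$ decrease rapidly,
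$$
|P| + |v|\,|\nabla_v P| + |u|\,|\nabla_u P| \le A\,\omega(|v|,|u|).
$$
The function $\omega$ is decreasing in each variable, and it changes by a
bounded factor when a variable is multiplied by a fixed constant.
In the definition of $Q_{\theta}$ we have $|v| \ge |r|/A$ and
$|u| \ge \max(1,|y|)$. Hence
$$
|Q_{\theta}(r,y)| \le A\,\omega \bigl( |r|, \max(1,|y|) \bigr), \qquad
|\partial_y Q_{\theta}(r,y)| \le A \bigl( 1+|r|^{-1} \bigr) \,\omega(|r|,1).
$$
The region $|y|>1$ gives a bounded contribution, because
$\int \omega(|r|,|y|)\,dr$ is a constant times $|y|^{-1}$. For $|y|<1$,
$$
|Q_{\theta}(r,y) - Q_{\theta}(r,0)| \le
A\,\omega(|r|,1) \min \bigl( 1, \, (1+|r|^{-1})|y| \bigr).
$$
Integrating against $dy/|y|$ gives
$2A\,\omega(|r|,1) \bigl( 1+\log(1+|r|^{-1}) \bigr)$,
which is integrable in $r$.
\qed

\begin{prop}  \label{log-prop}
The wave packet $\phi$ satisfies (\ref{integrable}), and there is a constant
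$c$ such that
\begin{equation}  \label{log-formula}
M(a) = c - \frac2{\pi} \int_{\BB R} \phi(rW) \log|r-a| \,dr, \qquad a>0.
\end{equation}
\end{prop}

\pf
By (\ref{Q3}), $\int Q_{\theta}(a+xy,0)\,dy = 0$ for $x \ne 0$.
So we may rewrite (\ref{Q1}) as
$$
\pi\phi(Z) = \int_{\BB R} \bigl( Q_{\theta}(a+xy,y)
- Q_{\theta}(a+xy,0) \one_{|x|>1} \bigr) \,dy.
$$
Integrate over $x$ and substitute $r=a+xy$, $dx = dr/|y|$. Since
$$
\int_{\BB R} \bigl( \one_{|y|<1} - \one_{|y|<|r-a|} \bigr) \,\frac{dy}{|y|}
= -2\log|r-a|,
$$
we obtain
\begin{multline*}
\pi \int_{\BB R} \phi(Z) \,dx
= \iint_{\BB R^2} \bigl( Q_{\theta}(r,y) - Q_{\theta}(r,0) \one_{|y|<|r-a|}
\bigr) \,\frac{dr\,dy}{|y|} \\
= \iint_{\BB R^2} \bigl( Q_{\theta}(r,y) - Q_{\theta}(r,0) \one_{|y|<1}
\bigr) \,\frac{dr\,dy}{|y|}
- 2 \int_{\BB R} Q_{\theta}(r,0) \log|r-a| \,dr.
\end{multline*}
The double integral in the last line does not depend on $a$.
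Averaging over $\theta$ and using (\ref{Q2}) gives (\ref{log-formula}).

To justify these steps, repeat them with absolute values.
By Lemma \ref{estimate-lem} the double integrals converge absolutely, and
$$
\int_{\BB R} |\phi(Z)| \,dx \le
A + A \int_{\BB R} \omega(|r|,1) \, \bigl| \log|r-a| \bigr| \,dr < \infty.
$$
This also proves (\ref{integrable}), because
$\int_0^{\infty} \bigl| \log|r-a| \bigr| (1+a)^{-2} \,da \le 3+\log(1+|r|)$.
\qed

\section{Fourier Transform of the Logarithmic Kernel and the Proof of
Theorem \ref{main}}  \label{proof-section}

It remains to differentiate (\ref{log-formula}).
Let $g(\lambda) = h(\lambda)\, \tl(W)$. By (\ref{t-angle}), each
$\lambda$-derivative of $\tl(W)$ is bounded, so $g$ is a Schwartz function.
So is
$$
G(\tau) = e^{\tau} \phi(e^{\tau}W)
= \int_{\BB R} g(\lambda) e^{2i\lambda\tau} \,d\lambda.
$$
By (\ref{Q2}) and (\ref{Q3}) we have $\int \phi(rW)\,dr=0$, so we may replace
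$\log|r-a|$ with $\log|1-r/a|$ in (\ref{log-formula}).
Substituting $r = \pm a e^{\tau}$, we get
$$
M(a) = c - \frac2{\pi} \int_{\BB R} G(\log a+\tau) L(\tau) \,d\tau,
$$
where, by the power series for the logarithm,
\begin{align*}
L(\tau) &= \log|1-e^{\tau}| + (-1)^{2m} \log(1+e^{\tau}) \\
&= \bigl( 1+(-1)^{2m} \bigr) \max(\tau,0)
- \sum_{\nu \in m+\BB Z, \ \nu>0} \frac{e^{-2\nu|\tau|}}{\nu}.
\end{align*}
Thus $M$ is smooth and
$aM'(a) = -\frac2{\pi} \int G'(\log a+\tau) L(\tau) \,d\tau$.
The series converges absolutely in $L^1(\BB R)$, so we can integrate term by
term. Since
$$
\int_{\BB R} e^{2i\lambda\tau} \, \frac{e^{-2\nu|\tau|}}{\nu} \,d\tau
= \frac1{\nu^2+\lambda^2},
$$
the term with index $\nu$ contributes to $aM'(a)$ the amount
$$
\frac{2i}{\pi} \int_{\BB R} g(\lambda) \, a^{2i\lambda} \,
\frac{2\lambda}{\nu^2+\lambda^2} \,d\lambda.
$$
The term $2\max(\tau,0)$ occurs only when $m \in \BB Z$. In that case $g(0)=0$,
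so $G$ has the Schwartz primitive
$\int g(\lambda) (2i\lambda)^{-1} e^{2i\lambda\tau} \,d\lambda$,
and this term contributes
$$
-\frac4{\pi} \int_0^{\infty} \tau \, G'(\log a+\tau) \,d\tau
= \frac4{\pi} \int_{\log a}^{\infty} G(\tau) \,d\tau
= \frac{2i}{\pi} \int_{\BB R} g(\lambda) \, a^{2i\lambda} \,
\frac{d\lambda}{\lambda}.
$$
The partial fraction expansions of $\coth$ and $\tanh$ read
$\sum_{\nu \in m+\BB Z} \lambda/(\nu^2+\lambda^2) = \pi\gamma(\lambda)$.
Adding up the contributions, we find
\begin{equation}  \label{M'}
aM'(a) = 2i \int_{\BB R} g(\lambda) \, \gamma(\lambda) \, a^{2i\lambda}
\,d\lambda.
\end{equation}
Finally, $2i\lambda-1=2l$, and Lemma \ref{cone-lem} gives
$$
(\Pl'_R\phi)(W) = \frac1{N(W)} \int_{\BB R} h(\lambda) \, \tl(W) \,
\gamma(\lambda) \Bigl( \frac{R^2}{N(W)} \Bigr)^{2l} \,d\lambda.
$$
Theorem \ref{main} is proved. \qed

\section{The Operator $\Pl_R$}  \label{Pl-section}

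This section is a supplement to the proof above. We define $\Pl_R$ by the
integral over the cone given in Section 2 of \cite{FL3}, that is, by
(\ref{operator}) with $\frac12\kappa_{\epsilon}(t)$ replaced by
$(t+i\epsilon)^{-1} - (t-i\epsilon)^{-1} = -2\pi i\, p_{\epsilon}(t)$.
We do not discuss its equivalence with the regularization over the hyperboloid
used in \cite{FL2}.

\begin{cor}
The operator $\Pl_R$ vanishes on the discrete series component.
If $\phi$ is the wave packet (\ref{packet}) with
$h \in C^{\infty}_c(\BB R \setminus \{0\})$, then
$$
(\Pl_R\phi)(W) = -i \int_{\BB R} h(\lambda)
\bigl( 1 + R^{4i\lambda} N(W)^{-2l-1} \bigr) \, \tl(W) \,
\frac{\gamma(\lambda)}{\lambda} \,d\lambda.
$$
\end{cor}

\pf
The proof of Lemma \ref{cone-lem} gives $(\Pl_R\phi)(W) = -iM(a_0)$, so the
first claim follows from Proposition \ref{discrete-prop}.
For the second, write $M_h$ for $M$. By (\ref{M'}), the linear functional
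$$
D(h) = M_h(a) - \int_{\BB R} h(\lambda) \, (1+a^{2i\lambda}) \, \tl(W) \,
\frac{\gamma(\lambda)}{\lambda} \,d\lambda
$$
does not depend on $a$. We must show that it vanishes.

The maps $B_{a,x}$ and $aB_{1/a,\,x/a}$ have the same $z$ and the same $|w|$,
so they are conjugate by a rotation. Also, $a\phi(aX)$ is the wave packet with
weight $a^{2i\lambda}h$. Hence $M_h(a) = M_{a^{2i\lambda}h}(1/a)$, and so
$D(h) = D(a^{2i\lambda}h)$. Every weight in
$C^{\infty}_c(\BB R \setminus \{0\})$ can be written as $(a^{2i\lambda}-1)h$,
with $h$ in the same space and $a \ne 1$ close to $1$. Therefore $D=0$.
\qed

The formula printed as Theorem 1 in \cite{FL3} lacks the factor $-i$ and has
$R^{4\im l}$ in place of $R^{4i\im l}$. Both changes are needed for agreement
with Theorem \ref{main}, whose coefficients are exactly those stated in
\cite{FL3}.

\begin{thebibliography}{KobM}

\bibitem[FL]{FL} I.~Frenkel, M.~Libine,
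{\em Quaternionic analysis, representation theory and physics},
Adv. Math. {\bf 218} (2008), 1806--1877.

\bibitem[FL2]{FL2} I.~Frenkel, M.~Libine,
{\em Split quaternionic analysis and separation of the series for
$SL(2,\BB R)$ and $SL(2,\BB C)/SL(2,\BB R)$},
Adv. Math. {\bf 228} (2011), 678--763; arXiv:1009.2532.

\bibitem[FL3]{FL3} I.~Frenkel, M.~Libine,
{\em Quaternionic analysis and the Schr\"odinger model for the minimal
representation of $O(3,3)$},
Int. Math. Res. Not. (2012), 4904--4923; arXiv:1110.2106.

\bibitem[GGV]{GGV} I.~M.~Gelfand, M.~I.~Graev, N.~Ya.~Vilenkin,
{\em Generalized functions, Vol. 5: Integral geometry and representation
theory}, Academic Press, 1966.

\bibitem[HC1]{HC1} Harish-Chandra,
{\em Plancherel formula for the $2 \times 2$ real unimodular group},
Proc. Nat. Acad. Sci. U.S.A. {\bf 38} (1952), 337--342.

\bibitem[HC2]{HC2} Harish-Chandra,
{\em Discrete series for semisimple Lie groups. II},
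Acta Math. {\bf 116} (1966), 1--111.

\bibitem[J]{J} F.~John,
{\em The ultrahyperbolic differential equation with four independent
variables}, Duke Math. J. {\bf 4} (1938), 300--322.

\bibitem[KobM]{KobM} T.~Kobayashi, G.~Mano,
{\em The Schr\"odinger model for the minimal representation of the indefinite
orthogonal group $O(p,q)$},
Mem. Amer. Math. Soc. {\bf 213} (2011), no. 1000.

\bibitem[KobO]{KobO} T.~Kobayashi, B.~{\O}rsted,
{\em Analysis on the minimal representation of $O(p,q)$. III},
Adv. Math. {\bf 180} (2003), 551--595.

\bibitem[St]{St} R.~Strichartz,
{\em Harmonic analysis on hyperboloids},
J. Funct. Anal. {\bf 12} (1973), 341--383.

\bibitem[V]{V} N.~Ja.~Vilenkin,
{\em Special functions and the theory of group representations},
Transl. Math. Monographs {\bf 22}, Amer. Math. Soc., 1968.

\end{thebibliography}

\end{document}
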